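\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bT}{\mathbf T}
\newcommand{\bE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\nz}[1]{\|#1\|_{\mathbf Z}}
\newcommand{\pq}{\preccurlyeq}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}\par}

\begin{document}

\title{Non-Convergence of the Stellarator Bootstrap Coefficient\\ at Vanishing Collision Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the monoenergetic drift-kinetic equation without radial electric field on a stellarator-symmetric flux surface, where the field strength has a single, nondegenerate, global maximum. For every such field strength and almost every rotational transform, we prove that the bootstrap coefficient has no limit as the collision frequency vanishes. The obstruction is an explicit small divisor series. The collisionless formula of Shaing and Callen holds when this series vanishes, and this happens only for a null set of rotational transforms.
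\end{abstract}

\section{Introduction}

A pressure gradient in a toroidal plasma drives a current along the magnetic field, called the bootstrap current. In a stellarator this current modifies the confining field, so that its prediction is part of the design of the device. It is usually computed from the monoenergetic drift-kinetic equation \cite{DKES,Beidler,Monkes}. In the absence of a radial electric field, this equation reads
\begin{equation}\label{DKE0}
\xi\,\mathbf b\cdot\nabla f+\tfrac12(1-\xi^2)(\nabla\cdot\mathbf b)\,\p_\xi f-\nu\cL f=\hbox{source},\qquad \cL:=\tfrac12\p_\xi(1-\xi^2)\p_\xi .
\end{equation}
Here $\mathbf b$ is the direction of the magnetic field, $\xi\in[-1,1]$ is the cosine of the pitch angle, and $\nu>0$ is the collision frequency. The position runs over a torus, the flux surface. The current is proportional to a moment $D(\nu)$ of the solution, the bootstrap coefficient.

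Fusion plasmas are weakly collisional, so that the relevant regime is $\nu\ll1$, known for (\ref{DKE0}) as the $1/\nu$ regime. In 1983, Shaing and Callen \cite{SC} obtained by a formal expansion a value $D_{SC}$ for the limit of $D(\nu)$ as $\nu\to0$. Other formal derivations lead to the same value \cite{HGM,HPN}, or approximately so \cite{BG}. The correction to it was estimated to be of order $\nu^{2/5}$ in \cite{HPN}.

Numerical solutions of (\ref{DKE0}) do not confirm this limit \cite{Beidler,Kern}. The discrepancy was examined in depth by Albert, Beidler, Kapper, Kasilov and Kernbichler \cite{Albert}. On the basis of computations, of asymptotic estimates and of a semi-analytical boundary layer model, they conclude that the ``off-set'' $D(\nu)-D_{SC}$ oscillates in $\log\nu$ without decaying. To our knowledge, neither convergence nor non-convergence has been proved for any field with an isolated maximum.

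\smallskip
\noindent
{\sc Problem:} to decide whether $D(\nu)$ converges as $\nu\to0$ on an irrational flux surface, and to find when the formula of Shaing and Callen is correct.

\smallskip
We solve this problem for almost every rotational transform, in the class of fields considered in \cite{Albert}. The difficulty is that an irrational field line carries infinitely many classes of trapped particles, with overlapping boundary layers. In these layers the solution is of size $\nu^{-3/5}$, whereas the off-set is of size $1$. We do not construct an expansion of the solution. We estimate instead the dissipation produced by its deviation from the bounce-averaged solution, and we compute $D(\nu)$ by duality. This reduces the off-set to the product of an explicit constant and of a boundary layer factor. The latter is then evaluated along collision frequencies selected by the continued fraction of the rotational transform.

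\section{Setting of the problem and main results}

\subsection{The drift-kinetic equation and the assumptions on the field}

Let $x=(\theta,\zeta)\in\bT^2=\bR^2/\bZ^2$ be Boozer angles on one field period, and let $\iota$ be the rotational transform per period. The field strength $B\in C^\infty(\bT^2)$ is positive, and we assume that

\smallskip
\noindent
(H1) $B(-x)=B(x)$ (stellarator symmetry);

\noindent
(H2) $B(0)=1$, $B(x)<1$ for $x\ne0$, and $\nabla^2B(0)$ is negative definite;

\noindent
(H3) for each $\eps>0$ there is $c_\eps>0$ with $\nz{j\iota}\ge c_\eps j^{-1-\eps}$ for all $j\ge1$.

\smallskip
\noindent
Here $\nz\cdot$ is the distance to $\bZ$. The number $\iota$ is called badly approximable if $\liminf_{j\to\infty}j\nz{j\iota}>0$. Almost every $\iota$ satisfies (H3) and is not badly approximable \cite{Khinchin}.

Set
$$
X:=\iota\p_\theta+\p_\zeta,\qquad Y:=\p_\theta-IX,
$$
where $I\in\bR$ is the normalized toroidal current. In suitable units, $\mathbf b\cdot\nabla=BX$, and the radial drift is proportional to $(1+\xi^2)YB/B$. As in \cite{HGM,Albert}, we use the adjoint problem
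\begin{equation}\label{DKE}
\xi B\,Xf-\tfrac12(1-\xi^2)(XB)\,\p_\xi f-\nu\cL f=\xi B\quad\hbox{on }\bT^2\times[-1,1],
\end{equation}
and we define
\begin{equation}\label{DefD}
D(\nu):=-\iint\frac{(1+\xi^2)\,YB}{2B}\,f\,\frac{dx\,d\xi}{B^2}.
\end{equation}
Up to a factor independent of $\nu$, this is the coefficient $\widehat D_{31}=-\widehat D_{13}$ of \cite[\S2]{Monkes}.

We write $X^{-1}\phi$ for the continuous solution $u$ of $Xu=\phi$ such that $u(0)=0$. With $r:=(1-\lambda B)^{1/2}$, the value of Shaing and Callen is
\begin{equation}\label{DefSC}
D_{SC}:=-\tfrac23\int g_2\,dx+\tfrac12\int_0^1\frac{\int rg_4B^{-2}dx}{\int rB^{-2}dx}\,\lambda\,d\lambda,
\end{equation}
where $g_2:=X^{-1}Y(B^{-2})$ and $g_4:=X^{-1}Y(1/r)$. Up to normalization, this is formula (42) of \cite{Albert}, or formula (3.3) of \cite{HPN}.

Finally we set
$$
\beta:=\frac1B-1,\qquad b:=\frac{\det\nabla^2\beta(0)}{2X^2\beta(0)},\qquad P:=\frac{2(1-B)^{3/2}}{3B^2}.
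$$
Denoting by $\hat P(m,n)$ the Fourier coefficients of $P$, we define the \emph{off-set constant}
\begin{equation}\label{DefKappa}
\kappa:=\frac{2\pi^2}{b}\sum_{(m,n)\ne0}\frac{m^3\hat P(m,n)}{m\iota+n}.
\end{equation}

\subsection{Statement of the low collisionality asymptotics}

\begin{thm}\label{T1}
Assume (H1)--(H3).

\noindent
(a) For each $\nu>0$, equation (\ref{DKE}) has a smooth solution, unique up to an additive constant, and $D$ is continuous on $(0,\infty)$.

\noindent
(b) The integrals in (\ref{DefSC}) and the series (\ref{DefKappa}) converge absolutely.

\noindent
(c) For each fixed $B$, one has $\kappa\ne0$ for almost every $\iota$.

\noindent
(d) For each $\eps>0$ and all $\nu\le1$,
$$
|D(\nu)-D_{SC}|\le C_\eps\big(|\kappa|\,\nu^{-\eps}+\nu^{1/10-\eps}\big).
$$
In particular $D(\nu)\to D_{SC}$ if $\kappa=0$. If $\iota$ is badly approximable, $D$ is bounded on $(0,1]$.
\end{thm}

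If $\iota$ is not badly approximable, the sequence $q\nz{q\iota}$ reaches a new minimum for infinitely many integers $q$. We call these integers the \emph{record denominators} of $\iota$.

\begin{thm}\label{T2}
Assume (H1)--(H3), and that $\iota$ is not badly approximable. There exists $c_*>0$ such that, with $q$ running through the record denominators,
\begin{equation}\label{MainLim}
\lim_{K\to\infty}\ \limsup_{q\to\infty}\ K\,\Big|D\big(K^4\nz{q\iota}^5\big)-D_{SC}-\kappa\Big(1-\frac{c_*}K\Big)\Big|=0.
\end{equation}
If $\kappa\ne0$, the limit points of $D(\nu)$ as $\nu\to0$ therefore include a nontrivial interval with endpoint $D_{SC}+\kappa$.

Consequently, for every $B$ satisfying (H1)--(H2) and almost every $\iota$, the bootstrap coefficient has no limit as $\nu\to0$.
\end{thm}

\subsection{Remarks on Theorems \ref{T1} and \ref{T2}}

For $\iota$ as in Theorem \ref{T2}, the formula of Shaing and Callen is thus correct if and only if $\kappa=0$. The constant $\kappa$ depends only on $B$ and $\iota$. We have not found it, nor the value $D_{SC}+\kappa$, in the literature.

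Theorem \ref{T2} proves the non-convergence predicted in \cite{Albert}. The mechanism was also identified there: the boundary layer shifts the solution inside the magnetic wells, and these shifts are coupled to the radial drift of the trapped particles. The exponent $2/5$, which is that of the width of the layer, appears in \cite{HPN}. Wiener--Hopf equations for such layers go back to the theory of axisymmetric plasmas \cite{HR}, and systems of them are used in \cite{Albert}. None of these formal arguments is used as a step in our proofs.

\section{The magnetic differential equation and the off-set constant}

\subsection{Small divisors: proof of Theorem \ref{T1} (b)}

Henceforth $A\lesssim A'$ means $A\le CA'$, where $C$ depends only on $B$, $\iota$, $I$ and on the exponents involved. We put $z:=\lambda-1$, so that $r^2=B(\beta-z)$, and
$$
S:=Y(r/B)=-\frac{(1+r^2)\,YB}{2rB^2}.
$$
Derivatives in $x$ are taken at fixed $z$.

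\begin{lem}\label{L-div}
The functions $U(\cdot,z):=X^{-1}S(\cdot,z)$, for $-1\le z\le0$, and $u:=X^{-1}YP$ are well defined. For all $\gamma<1$ and $\eps>0$,
\begin{equation}\label{BdU}
|U(x,z)|\lesssim|x|^\gamma,\qquad|\p_zU(x,z)|\lesssim|z|^{-1/2-\eps},
\end{equation}
and, near $x=0$,
\begin{equation}\label{Taylor}
u(x)=-\kappa b\,(\theta-\iota\zeta)^2+O(|x|^{2+\gamma}).
\end{equation}
\end{lem}

\begin{proof}
Write $k=(m,n)$. By (H3), the points $m\iota$ with $0\le m\le\Lambda$ are $c\Lambda^{-1-\eps}$-separated modulo $1$. Summing first in $n$, we get for each $\eps>0$
\begin{equation}\label{SumDiv}
\sum_{0<|k|\le\Lambda}\frac1{|m\iota+n|}\lesssim\Lambda^{1+\eps}.
\end{equation}
By (H2), $r\asymp|x|+|z|^{1/2}$ for $z\le0$, and each $x$-derivative of a power of $r$ costs a factor $Cr^{-1}$. Split the Fourier integral at $|x|=1/|k|$ and integrate by parts. For smooth $g$ and $p\in\{-1,1,3\}$, this gives
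\begin{equation}\label{FourierBd}
|\widehat{gr^p}(k)|\lesssim|k|^{-2-p}\big(1+|k||z|^{1/2}\big)^{-2}.
\end{equation}
Since $\p_zS=-\tfrac12Y(1/r)$, dyadic summation with (\ref{SumDiv}) yields (\ref{BdU}). It also yields $u\in C^{2+\gamma}$, because $|\hat P(k)|\lesssim|k|^{-5}$.

The function $u$ is even by (H1), and $Xu=O(|x|^2)$. Hence the Hessian of $u$ at $0$ annihilates $(\iota,1)$, and its Taylor polynomial is $\frac12\p_\theta^2u(0)(\theta-\iota\zeta)^2$. Moreover
$$
\p_\theta^2u(0)=-4\pi^2\sum_{k\ne0}\frac{m^3\hat P(k)}{m\iota+n}-I\p^2_\theta P(0)=-2b\kappa .
$$
\end{proof}

Since $g_4=-2\p_zU$, statement (b) follows. We also note that $\int_0^\beta(r/B)dz=P$ and $\int_{-1}^\beta(r/B)dz=\frac23B^{-2}$, so that
\begin{equation}\label{g2}
\tfrac23g_2=u+\int_{-1}^0U\,dz .
\end{equation}

\subsection{Proof of Theorem \ref{T1} (c)}

The measure $\mathfrak m:=\sum_{m\ne0}m^2\hat P(m,n)\,\delta_{-n/m}$ is finite and does not depend on $\iota$. Near $0$, one has $P=\frac23Q^{3/2}$ up to a symbol of order $5$, where $Q$ is the quadratic part of $\beta$. The Fourier transform of $|x|^3$ in $\bR^2$ is a positive multiple of $|k|^{-5}$ away from $k=0$. Hence $\hat P(k)>0$ for large $|k|$, and $\mathfrak m$ has a positive atom at each rational number with large denominator.

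The Cauchy transform $w\mapsto\int(w-t)^{-1}d\mathfrak m(t)$ is therefore holomorphic and not identically zero in the upper half-plane. If $\iota$ satisfies (H3), its nontangential limit at $\iota$ is $b\kappa/2\pi^2$, by dominated convergence. A nonzero holomorphic function cannot have zero nontangential limits on a set of positive measure (Privalov's uniqueness theorem \cite[ch.~III]{Koosis}). This proves (c).

\section{Existence theory and energy estimates}

\subsection{Proof of Theorem \ref{T1} (a)}

Divide (\ref{DKE}) by $B$ and write the result as $\cP f=\xi$. We regard functions of $\xi$ as axisymmetric functions on $\mathbf S^2$, and we set $\cV:=L^2(\bT^2;H^1(\mathbf S^2))$. If $w\in\cV$ and $\cP w\in\cV'$, mollification in $x$, which commutes with $\xi X$, justifies the identity
\begin{equation}\label{En0}
\langle\cP w,w/B\rangle=\frac\nu2\iint(1-\xi^2)|\p_\xi w|^2\frac{dx\,d\xi}{B^2}.
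\end{equation}
Uniqueness follows: a solution of $\cP f=0$ is independent of $\xi$, and then $Xf=0$.

Suppose that $\cP w+\xi p=R$, where $w\in\cV$, $p\in L^2(\bT^2)$ and $\int\xi^2w\,d\xi=0$. The first moment in $\xi$ of this equation gives $\|p\|_{L^2}\le C_\nu(\|R\|_{\cV'}+\|w\|_\cV)$. Together with (\ref{En0}) and the Poincar\'e inequality on $\mathbf S^2$, this implies
\begin{equation}\label{Apriori}
\|w\|_\cV+\|p\|_{L^2}\le C_\nu\Big(\|R\|_{\cV'}+\Big\|\int\xi w\,d\xi\Big\|_{L^2}\Big).
\end{equation}

For $\eps>0$, the equation $(\eps+\cP)f_\eps=\xi$ has a solution in $\cV$, by J.-L.~Lions' variant of the Lax--Milgram lemma \cite[ch.~III]{Lions}. By (\ref{En0}), $\eps f_\eps\to0$ in $L^2$, and $w_\eps:=f_\eps-\frac32\int\xi^2f_\eps d\xi$ is bounded in $\cV$. The first moment of the equation shows that $p_\eps:=X(f_\eps-w_\eps)$ is bounded in $L^2$. A weak limit point $(w,p)$ satisfies
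$$
\cP w+\xi p=\xi,\qquad\int\xi^2w\,d\xi=0,\qquad\int p\,dx=0.
$$
Integration in $\xi$ gives $X(B^{-1}\int\xi w\,d\xi)=0$, so that $\int\xi w\,d\xi$ is a multiple of $B$, and is smooth. We may thus apply (\ref{Apriori}) repeatedly to difference quotients in $x$: all the $x$-derivatives of $(w,p)$ belong to $\cV\times L^2$. By elliptic regularity on $\mathbf S^2$ and by (H3), $f:=w+X^{-1}p$ is a smooth solution. The bounds are locally uniform in $\nu$, and so $D$ is continuous by uniqueness.

\subsection{The equation at constant magnetic moment}

Change variables from $\xi$ to $z=(1-\xi^2)/B-1\in[-1,\beta(x)]$, so that $|\xi|=r$. Particles are passing if $z<0$, and they bounce at $z=\beta$. Let $f_\pm$ be the values of $f$ at $\xi=\pm r$, and put
$$
e:=\tfrac12(f_++f_-),\qquad o:=\tfrac12(f_+-f_-),\qquad a:=2(1+z)r/B^2.
$$
Then (\ref{DKE}) and (\ref{DefD}) become
\begin{equation}\label{EO}
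Xe=1+\nu\p_z(a\,o_z),\qquad Xo=\nu\p_z(a\,e_z),\qquad D=\iint Se\,dx\,dz .
\end{equation}
At $z=\beta$ one has $o=ae_z=0$, while $ao_z$ remains bounded. For a Lipschitz function $g(z)$, we deduce that
\begin{equation}\label{Mom}
X\!\int g\,o\,dz=-\nu\!\int ag'e_z\,dz,\qquad X\!\int gf_\pm dz=\int g\,dz\mp\nu\!\int ag'\p_zf_\pm dz .
\end{equation}
The first identity holds everywhere. The second holds wherever $g$ is supported in $\{z\le\beta(x)\}$.

Fix a smooth probability density $\vartheta$ supported in $(1,2)$. Define
$$
A_\eta\phi(x,z):=\int\vartheta(\sigma)\,\phi(x,z-\eta\sigma)\,d\sigma,
$$
where $\phi$ is extended by $0$ to $z>\beta$. By (\ref{Mom}),
\begin{equation}\label{Hor}
|XA_\eta o|^2\lesssim\frac{\nu^2}{\eta^3}\int_{z-2\eta}^za\,e_z^2,\qquad
|XA_\eta f_\pm-1|^2\lesssim\frac{\nu^2}{\eta^3}\int_{z-2\eta}^za\,|\p_zf_\pm|^2,
\end{equation}
the second bound holding where $z\le\beta$. Since $r$ is decreasing in $z$, we also have
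\begin{equation}\label{Ver}
a(x,z)\,|\phi(z)-\phi(z')|^2\lesssim(z-z')\int_{z'}^za\,\phi_z^2,\qquad-\tfrac12\le z'\le z\le\beta .
\end{equation}

Let $\bar a(z):=\int a\,dx$ and $\mu:=(1+z)a/\bar a$ for $z<0$. Averaging the first equation in (\ref{EO}) gives
\begin{equation}\label{Flux}
\nu\int a\,o_z\,dx=-(1+z),\qquad z<0.
\end{equation}
The bounce-averaged solution is the function $o_0(z)$ which vanishes for $z\ge0$ and satisfies $\nu\bar ao_0'=-(1+z)$ for $z<0$. We set $\tilde o:=o-o_0$ and
$$
\cE:=\iint a(e_z^2+\tilde o_z^2),\qquad E(d):=\iint_{z>d}a(e_z^2+o_z^2).
$$

\subsection{The width of the boundary layer}

Write $\nu=N^{-5}$, with $N\to\infty$. A choice of $T=T(\nu)$ is called \emph{admissible} if $N\le T\le N^{1+o(1)}$ and if every orbit segment of $X$ of duration $T$ meets $\{\beta<h\}$, where
$$
h:=\sqrt{\nu T}=N^{-2+o(1)}.
$$
Admissible choices exist by (H3). Indeed $h\ge N^{-2}$, and $q$ consecutive points of an orbit of the rotation by $\iota$ are $2/q$-dense whenever $q$ is the denominator of a convergent. If $\iota$ is badly approximable, one can take $T=CN$.

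\begin{prop}\label{P-energy}
For admissible $T$, one has $\cE\lesssim h/\nu^2$, and $E(d)\lesssim e^{-cd/h}\cE$ for all $d\ge0$.
\end{prop}

\begin{proof}
\step{Step 1: decay in the trapped region.}
The argument is of Saint-Venant type. Fix $d\ge3h$, and let $F:=E(d-2h)-E(d+h)$. The function $n:=A_ho(\cdot,d)$ vanishes where $\beta<h$, hence somewhere on each segment of duration $T$. By (\ref{Hor}),
\begin{equation}\label{Bdn}
\|n\|_{L^2}^2\lesssim T^2\nu^2h^{-3}F=hF.
\end{equation}
Each maximal orbit segment in $\{\beta>d\}$ has duration at most $T$. On such a segment, let $m_0$ solve $Xm_0=1$ and agree with $A_he(\cdot,d)$ at the left end. In the same way, $\|A_he(\cdot,d)-m_0\|^2_{L^2(\beta>d)}\lesssim hF$. With (\ref{Ver}), we obtain
$$
\iint_{d<z<d+h}a\,|f_\pm-m_0|^2\lesssim h^2F.
$$
On each segment, $f-m_0$ solves the homogeneous equation. Multiply it by $\chi(z)^2(f-m_0)$, where $\chi$ increases from $0$ at $d+h/2$ to $1$ at $d+h$. The transport term integrates to zero, and we get $E(d+h)\le CF$. Thus $E(d+h)\le\frac C{C+1}E(d-2h)$. Since $E(0)\le\cE$, the decay follows by iteration.

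\step{Step 2: the dissipation bound.}
The identity (\ref{En0}) reads $\nu E(-1)=\iint o$. By (\ref{Flux}), $\int a\tilde o_z\,dx=0$ for each $z<0$. Moreover $\nu\iint a(o_0')^2=\iint o_0$. Hence
\begin{equation}\label{EnId}
\nu\cE=\iint\tilde o .
\end{equation}
As $\tilde o=0$ at $z=\beta$ and $\int_{-1/2}^\beta dz/a\lesssim1$, Step 1 gives $\iint_{z>-2h}|\tilde o|\lesssim h\cE^{1/2}$. We also have
\begin{equation}\label{Strip}
\iint_{-2h<z<-h}a\,\tilde o^2\lesssim h^2\cE .
\end{equation}
Where $\beta>3h$, this follows from (\ref{Ver}) and from (\ref{Bdn}) with $d=3h$. Where $\beta\le3h$, it follows by integrating from $z=\beta$.

Let $\chi(z)$ decrease from $1$ at $-2h$ to $0$ at $-h$. Since $\int\p_z\mu\,dx=1$, we can write $1=\p_z\mu+XW$ for $z<0$, where $W$ has zero mean in $x$. By (H3),
$$
\|\p_z^jW(\cdot,z)\|_{L^2}\lesssim\|\p_z^{j+1}\mu(\cdot,z)\|_{H^2}\lesssim|z|^{-1-j},\qquad j=0,1.
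$$
Using (\ref{EO}) and $\int\mu\tilde o_z\,dx=0$, we find
$$
\iint\chi\tilde o=-\iint\chi'\mu\,\tilde o+\nu\iint a\,e_z\,\p_z(\chi W)\lesssim\big(h^{1/2}+\nu h^{-3/2}\big)\cE^{1/2}.
$$
Since $\nu\le h^2$, (\ref{EnId}) gives $\nu\cE\lesssim h^{1/2}\cE^{1/2}$.
\end{proof}

\section{The off-set: proof of Theorem \ref{T1} (d)}\label{S-off}

Fix an admissible $T$, and let $H:=h\lceil\log^2N\rceil$. We write $A\pq A'$ for $A\le N^{o(1)}A'$. By Proposition \ref{P-energy},
\begin{equation}\label{Sizes}
\cE+E(-4H)\pq N^8,\qquad E(H)=O(N^{-\infty}).
\end{equation}
We denote the point $x=(y+\iota s,s)$ by $(y,s)$, so that $X=\p_s$. The segment $\{y\}\times[-\frac12,\frac12]$ is called the \emph{passage with label} $y\in\bR/\bZ$. Its \emph{level} is
$$
\ell(y):=\min_{|s|\le1/2}\beta(y,s)\asymp\nz y^2.
$$
For small $y$, the minimum is reached at a single point $s_0(y)=O(y)$. The function $\ell$ is then smooth and even, and $\ell(y)=by^2+O(y^4)$.

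Let $m_d:=A_he(\cdot,d)$. We define $e_*:=m_{2H}$ on $\{\beta>2H\}$. We extend $e_*$ to $\{\beta\le2H\}$ by solving $Xe_*=1$ separately on each side of the curve $s=s_0(y)$. Let $J(y)$ be the jump of $e_*$ across this curve in the direction of increasing $s$, with $J(y)=0$ if $\ell(y)>2H$. Away from the jump, $Xe_*-1$ is $O(N^{-\infty})$ in $L^2$, by (\ref{Hor}) and (\ref{Sizes}). Define
$$
\Phi:=\int\ell(y)J(y)\,dy .
$$

\begin{prop}\label{P-red}
One has $|D(\nu)-D_{SC}-\kappa\Phi|\pq N^{-1/2}$.
\end{prop}

\begin{proof}
\step{Step 1: local bounds.}
Set $v:=e-e_*$, $V(x):=\sup_{|z|<4H}|v|$ and $\omega:=\min(1,N^3r)$. We claim that there is a function $M_1(y)$ such that
\begin{equation}\label{Local}
\|M_1\|_{L^2}\pq N^3,\qquad|J(y)|\le M_1(y),\qquad\sup_{|s|\le1/2}\int_{|z|<2H}\omega v^2dz\le HM_1(y)^2 .
\end{equation}

On the set $\frac14\le|s|\le\frac12$ one has $a\asymp1$ for $|z|<4H$, so that $V^2\lesssim H\int_{|z|<4H}ae_z^2dz$. Thus the $L^2$ norm of $V$ on this set is $\pq N^3$. The function $m:=A_He(\cdot,-H)$ is defined everywhere, and $\|Xm-1\|_{L^2}\pq N^2$ by (\ref{Hor}). Integrating along each half of a passage, we see that $\sup_s|m-e_*|$ has norm $\pq N^3$ in $L^2(dy)$. This bounds $J$, because $m$ is continuous. Since $\int_{|z|<4H}dz/a\lesssim H^{1/2}$, it also gives
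\begin{equation}\label{BdV}
\|V\|_{L^2(\bT^2)}\pq N^{7/2}.
\end{equation}

Now let $G:=\int\chi(z)^2\omega v^2dz$, where $\chi=1$ on $|z|\le2H$ and $\chi=0$ for $|z|\ge3H$. The function $\chi^2X\omega$ is supported in $\{\beta<5H\}$, where it has the sign of $s-s_0(y)$. Hence it contributes only to the decrease of $G$ as one moves towards $s_0(y)$, from either side. By (\ref{EO}), the rest of $XG$ is
$$
-2\nu\int a\,o_z\,\p_z(\chi^2\omega v)\,dz,
$$
up to a term that is $O(N^{-\infty})$ in $L^1$. There is no boundary term, since $\omega=0$ at $z=\beta$. As $\int a\,|\p_z(\chi^2\omega)|^2dz\lesssim N^3$, the $L^1(\bT^2)$ norm of this expression is at most
$$
C\nu E(-4H)+C\nu E(-4H)^{1/2}N^{3/2}\|V\|_{L^2}\pq N^4 .
$$
On $\frac14\le|s|\le\frac12$ one has $G\lesssim HV^2$. Therefore $\int\sup_sG\,dy\pq N^4\pq HN^6$, which proves (\ref{Local}).

\step{Step 2: the test function.}
Choose $R=CH^{1/2}$ so that $\{\beta\le5H\}\subset\{|x|<R\}$. Take smooth cutoffs with the following transitions:
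\begin{itemize}
\item $\chi_1(z)$ goes from $1$ at $z=-2H$ to $0$ at $z=-H$;
\item $\chi_2(z)$ goes from $1$ at $z=2H$ to $0$ at $z=3H$;
\item $\chi_3(x)$ goes from $0$ at $|x|=R$ to $1$ at $|x|=2R$.
\end{itemize}
Define
$$
\hat U:=\chi_1U(x,z)+(1-\chi_1)\chi_2\chi_3\,U(x,0),\qquad\rho:=S-X\hat U .
$$
The function $\hat U$ vanishes near $z=\beta$. By (\ref{g2}), $\int\rho\,dz=X\tilde u$ with $\tilde u:=\frac23g_2-\int\hat U\,dz$, and by (\ref{BdU}), $|\tilde u-u|\lesssim H|x|^\gamma$. We split
$$
D=\iint e\,X\hat U+\int e_*\,X\tilde u+\iint\rho\,v .
$$
Integrating by parts in the first two terms, we get
\begin{equation}\label{Split}
D=-\tfrac23\int g_2+\nu\iint a\,\hat U_zo_z-\int\tilde u(y,s_0(y))J(y)\,dy+\iint\rho\,v+O(N^{-\infty}).
\end{equation}

\step{Step 3: the two main terms.}
By (\ref{BdU}), $|\hat U_z|\pq(|z|+H)^{-1/2}$, so that $\|\hat U_z\|_{L^2}\pq1$. Replacing $o$ with $o_0$ in (\ref{Split}) thus produces an error $\pq\nu\cE^{1/2}\pq N^{-1}$. Moreover
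$$
\nu\iint a\,\hat U_zo_0'=-\iint_{z<0}\mu\,\hat U_z,
$$
and replacing $\hat U_z$ with $U_z=-\frac12g_4$ produces another error $\pq N^{-1}$. The first two terms in (\ref{Split}) therefore add up to $D_{SC}$ within this accuracy.

By (\ref{Taylor}), $|\tilde u(y,s_0(y))+\kappa\ell(y)|\pq R^3$ on the support of $J$. By (\ref{Local}), $\int|J|\,dy\pq R^{1/2}N^3$. Hence the third term is $\kappa\Phi$, with an error $\pq R^{7/2}N^3\pq N^{-1/2}$.

\step{Step 4: the remainder.}
One has $\rho=0$ for $z<-2H$. The region $z>2H$ contributes $O(N^{-\infty})$, because there $|v|^2\lesssim\int_{z>H}ae_z^2dz$, and $\int|\rho|dz\pq1$. For $|z|<2H$ we have
$$
|\rho|\pq\frac H{(|x|+R)\,r}.
$$
Indeed, if $|x|>2R$ then $|\rho|\le|S(x,z)-S(x,0)|\lesssim H/|x|^2$ and $r\asymp|x|$. If $|x|\le2R$ then $|\rho|\pq R/r$.

Next, the integral of $r^{-2}$ over $\{|z|<2H,\ r>N^{-3}\}$ is $\pq H(|x|+R)^{-2}$, and the integral of $r^{-1}$ over $\{r<N^{-3}\}$ is $\lesssim N^{-3}$. By (\ref{Local}) and (\ref{BdV}),
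$$
\iint_{|z|<2H}|\rho v|\pq\int\Big(\frac{H^2M_1(y)}{(|x|+R)^2}+\frac{HN^{-3}V}{|x|+R}\Big)dx\pq H^2R^{-1/2}N^3+N^{-3/2}\pq N^{-1/2}.
$$
\end{proof}

The next lemma bounds $\Phi$, and shows that only the passages with level comparable to $h$ contribute to it.

\begin{lem}\label{L-desc}
Let $\alpha:=\min\{j\nz{j\iota}:1\le j\le h^{-1/2}\}$ and $\Gamma:=\alpha^{-1/2}Th^{1/2}$. Then $|\Phi|\lesssim\Gamma$. Moreover, for each integer $1\le L\le H/2h$,
$$
\Phi=\int_{\ell\le Lh}\ell(y)\big[m_{3Lh}(y,\tfrac12)-m_{3Lh}(y,-\tfrac12)-1\big]dy+O\big(\Gamma e^{-cL}+N^{-1/3}\big).
$$
\end{lem}

\begin{proof}
Let $d$ be a multiple of $h$ in $[0,2H)$, and let $d_1:=d+h$. Two passages of one field line with levels at most $4d_1$ are separated by a time $j$ such that $\nz{j\iota}\lesssim d_1^{1/2}$. Hence $j\ge2t_d$, where $t_d:=c\alpha d_1^{-1/2}$. Notice that $N^{1-o(1)}\le t_d\le T$.

The segments $\{y\}\times[\frac12,t_d]$ with $\ell(y)\le d_1$ are thus disjoint, and $\beta>4d_1$ on them. Let $E_y$ be the integral of $a(e_z^2+o_z^2)$ over such a segment and over $z>d-2h$. We apply (\ref{Ver}) at the points where $\nz s\ge\frac14$, at which $a\asymp1$, and we apply (\ref{Hor}) along the segment. This gives
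$$
|m_{d+h}-m_d|^2(y,\tfrac12)\lesssim\Big(\frac h{t_d}+\frac{t_d\nu^2}{h^3}\Big)E_y\lesssim\frac h{t_d}E_y .
$$
The same bound holds at $s=-\frac12$. Since $\int E_y\,dy\lesssim h\nu^{-2}e^{-cd/h}$, the Cauchy--Schwarz inequality yields, with a new $c$,
\begin{equation}\label{Chain}
\int_{\ell\le d+h}\ell\,|m_{d+h}-m_d|(y,\pm\tfrac12)\,dy\lesssim\Gamma e^{-cd/h}.
\end{equation}

For $\ell(y)\le2H$, one has $J(y)=m_{2H}(y,\frac12)-m_{2H}(y,-\frac12)-1$, up to $O(N^{-\infty})$ in $L^2$. Let $d(y)$ be the largest multiple of $h$ not exceeding $\ell(y)$. By (\ref{Hor}), the function $m_{d(y)}(y,\frac12)-m_{d(y)}(y,-\frac12)-1$ has norm $\pq N^2$ in $L^2(dy)$. Its contribution to $\Phi$ is therefore $\pq H^{5/4}N^2\pq N^{-1/2}$. Summing (\ref{Chain}) from $d(y)$ to $2H$ proves the first claim. For the second claim, start the sum at $3Lh$ instead whenever $\ell(y)\le Lh$.
\end{proof}

By (H3), $\Gamma\pq1$. If $\iota$ is badly approximable and $T=CN$, then $\Gamma\lesssim1$. Together with Proposition \ref{P-red}, this proves Theorem \ref{T1} (d).

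\section{Absence of a limit: proof of Theorem \ref{T2}}

Let $q\to\infty$ through record denominators, and put
$$
\delta:=\nz{q\iota},\qquad\alpha:=q\delta\to0,\qquad L:=\lceil\log^2(1/\alpha)\rceil .
$$
Let $K=K(q)\to\infty$ with $K\le L$, and choose
$$
T:=1/\delta,\qquad h:=K^2\delta^2,\qquad\nu:=K^4\delta^5 .
$$
We shall prove that, for every such sequence,
\begin{equation}\label{Goal}
K(\Phi-1)\to-c_*<0,
\end{equation}
where $c_*$ depends only on $B$ and $\iota$.

In this section, $A\lessapprox A'$ means $A\le\alpha^{-o(1)}A'$; this absorbs all powers of $K$ and $L$. By (H3), $\alpha\ge N^{-o(1)}$. Hence $e^{-cL}$, $\delta$ and all negative powers of $N$ are $O(\alpha^\infty)$.

\step{Step 1: geometry of the field lines.}
The integer $q$ is the denominator of a convergent of $\iota$. Let $q'$ be the next one. We use the following standard facts \cite{Khinchin}:
$$
q'\delta+q\nz{q'\iota}=1,\qquad\nz{j\iota}>\tfrac1{2q}\ \ (0<j<q),\qquad\nz{j\iota}\ge\delta\ \ (0<j<q').
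$$
They imply that the rotation by $\iota$ first returns to $\Sigma:=[-\delta/2,\delta/2)$ after $q'$ or $q'+q$ steps. The return map preserves Lebesgue measure. They also imply that $T$ is admissible, and that $\alpha$ is the number defined in Lemma \ref{L-desc}. We assume that $q\iota\equiv\delta$ modulo $1$; otherwise we reverse the orientation of $y$.

For $y\in\Sigma$, the \emph{window} of $y$ is the segment $|s|\le\tau T$ of the field line through $(y,0)$. The number $\tau T\in(L^2q,(L^2+1)q)$ is chosen in Step 2. Notice that $\tau\lessapprox\alpha$. The segments between consecutive windows are called \emph{gaps}. In the window of $y$, the passage at $s=kq$ has label $y+k\delta$; we call it \emph{barrier} $k$. The other passages in the window have labels at distance $\gtrsim1/q$ from $0$. The passages in the gaps have labels at distance $\gtrsim L^2\delta$ from $0$.

From now on we use the time $t=s/T$, and we measure $z$ and $\beta$ in units of $h$. With $M:=h/\nu$, the functions $Z_\pm:=(f_\pm-s)/M$ satisfy
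$$
\pm\p_tZ_\pm=\p_z(a\,\p_zZ_\pm).
$$
We now denote by $e$ and $o$ the even and odd parts of $Z$, and by $o_0$ the rescaled bounce-averaged solution. Formulas (\ref{Mom}) and (\ref{Hor}) hold with $\nu=1$ and without the source term.

The barrier $k$ has level
$$
\ell_k=\ell(y+k\delta)/h\sim bK^{-2}(k+y/\delta)^2,
$$
and $\ell_0\le\ell_{\pm1}\le\ell_{\pm2}\le\dots$. One has $\beta\gtrsim L^2$ in the gaps, and $\beta\gtrsim(K\alpha)^{-2}$ on the passages of a window that are not barriers.

Let $\bE$ be the mean over $y\in\Sigma$. With $t$ running over a window and the following gap, Proposition \ref{P-energy} and (\ref{Flux}) become
\begin{gather}
\bE\iint a\,|\p_z(Z_\pm\mp o_0)|^2\lesssim1,\qquad\bE\iint_{z>d}a\,|\p_zZ_\pm|^2\lesssim e^{-cd}\quad(d\ge0),\label{ScEn}\\
\bE\int a\,o_z\,dt=-(1+hz)\quad(z<0).\label{ScFlux}
\end{gather}
Let $\cE_y$ be the integral of $a(e_z^2+o_z^2)$ over the window of $y$ and over $z>-L$. Then $\bE\cE_y\lessapprox1$.

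Finally, $\delta hM=1$. With $c_k^\pm$ the value of $A_1e(\cdot,3L)$ at $s=kq\pm\frac12$, Lemma \ref{L-desc} gives
\begin{equation}\label{PhiSum}
\Phi=\bE\sum_{\ell_k\le L}\ell_k\,(c_k^+-c_k^-)+O(\alpha^\infty).
\end{equation}

\step{Step 2: the heat equation in the gaps.}
Denote the data entering and leaving a window by
$$
\phi_\pm:=Z_\pm(\mp\tau,\cdot),\qquad\psi_\pm:=Z_\pm(\pm\tau,\cdot),\qquad\phi:=\phi_+-\phi_-,\qquad\psi:=\psi_+-\psi_- .
$$
Let $a_0:=\bar a(0)$. By unique ergodicity, the integral of $a(t,0)$ over a gap tends to $a_0$, uniformly. In each gap, we use a new time $t'\in[0,a_0]$, with $dt'$ proportional to $a(t,0)|dt|$. It is counted forward for $Z_+$ and backward for $Z_-$. For $|z|\le5L$, we obtain
\begin{equation}\label{Heat}
\p_{t'}Z_\pm=\p_z(\tilde a\,\p_zZ_\pm),
\end{equation}
where $\tilde a\to1$ uniformly, and the $z$-derivatives of $\tilde a$ are bounded. This is because $a(t,z)/a(t,0)=(1+hz)(1-z/\beta)^{1/2}$, with $\beta\gtrsim L^2$.

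The local energy estimates for the $z$-derivatives of (\ref{Heat}), combined with (\ref{ScEn}), give
\begin{equation}\label{Smooth}
\bE\|\phi_\pm'\|^2_{C^1([z,z+1])}\lesssim e^{-c\max(z,0)},\qquad|z|\le4L .
\end{equation}
By (\ref{ScEn}) and Chebyshev's inequality, we can choose $\tau T$ in its interval, at distance at least $\frac14$ from $\bZ$, in such a way that
\begin{equation}\label{Section}
\bE\int_{z>L}a\,|\phi_\pm'|^2dz\lesssim1,\qquad\bE\int_{z>H/h}a\,|\phi'_\pm|^2dz=O(N^{-\infty}).
\end{equation}

\step{Step 3: transmission and reflection by a window.}
We apply (\ref{Mom}) across the window if $g$ is supported in $[-L,\ell_0]$. If $g$ is supported in $[\ell_0,4L]$, we apply it between an end of the window and the top of barrier $0$, where $\int go\,dz=0$. We find that the integrals
$$
\int g\,(\psi_\pm-\phi_\pm)\,dz\ \hbox{ in the first case},\qquad\int g\,(\psi_\pm-\phi_\mp)\,dz\ \hbox{ in the second},
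$$
are $O((\tau\cE_y)^{1/2}\|g'\|_{L^2})$.

By (\ref{Heat}), (\ref{ScEn}) and the embedding $L^2H^1\cap H^1H^{-1}\subset C(L^2)$, each of the four functions $\phi_\pm,\psi_\pm$ is at distance $O(1)$ from a constant in $L^2(-2,2)$, in quadratic mean over $y$. The preceding identities show that the four constants differ by $O(1)$. Hence
\begin{equation}\label{L2bd}
\bE\|\phi\|^2_{L^2(-2,2)}+\bE\|\psi\|_{L^2(-2,2)}^2\lesssim1.
\end{equation}
Now let $g$ be any Lipschitz function supported in $[-L,4L]$. Cut it off on both sides of $\ell_0$ at the scale $\alpha^{1/2}$, and bound the middle piece by (\ref{L2bd}). We obtain
\begin{equation}\label{Scatter}
\bE\Big|\int g\,\big(\psi+\sgn(z-\ell_0)\,\phi\big)dz\Big|\lessapprox\alpha^{1/4}\|g\|_{W^{1,\infty}}.
\end{equation}

Next apply (\ref{Mom}) across the gaps, and use the invariance of $\bE$ under the return map. This gives
$$
\bE\int g\,(\phi-\psi)\,dz=-2\,\bE\iint_{\rm gap}a\,g'o_z\,dz\,dt+O(h\|g\|_{L^1}).
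$$
Adding the window to the domain of integration costs $\lessapprox\alpha^{1/2}\|g\|_{W^{1,\infty}}$. With (\ref{Scatter}), it follows that
$$
\Big|\bE\int_{z>\ell_0}g\phi\,dz+\bE\iint a\,g'o_z\,dz\,dt\Big|\lessapprox\alpha^{1/4}\|g\|_{W^{1,\infty}}.
$$
We use this first with $g$ supported in $[L,L+1]$, and then with $g$ equal to $1$ on $[-1,L]$ and supported in $[-2,L+1]$. In view of (\ref{ScEn}), (\ref{ScFlux}) and (\ref{Smooth}), we conclude that
\begin{equation}\label{SumRule}
|\bE\phi(L)|\lessapprox\alpha^{1/4},\qquad\Big|\bE\int_{\ell_0}^L\phi\,dz-1\Big|\lessapprox\alpha^{1/4}.
\end{equation}

\step{Step 4: the values between two barriers.}
Let $k\le-1$ be such that $\ell_k\le2L$, and set $\Delta:=\ell_k-\ell_{k+1}$. We claim that
\begin{equation}\label{Pocket}
\bE\,\Delta\,|c_k^+-\phi_+(\ell_k)|\lessapprox\alpha^{1/4},\qquad\bE|c_k^+-c_{k+1}^-|\lessapprox\alpha^{1/2},
\end{equation}
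the means being restricted to the values of $y$ concerned. To the right of barrier $0$, the same holds by symmetry, with $\phi_-$ in place of $\phi_+$. The second bound is immediate from (\ref{Hor}), since consecutive barriers are separated by a time $\alpha$.

Let $\eta:=\alpha^{1/2}$, and let $t_{k+1}$ be the time of the top of barrier $k+1$. Let $\cE_y^k$ be the part of $\cE_y$ coming from $t<t_{k+1}$ and $z>\ell_k-2\eta$. We first show that
\begin{equation}\label{Weighted}
\bE\,\Delta^2\cE_y^k\lessapprox\alpha .
\end{equation}
This is clear on the set where $\Delta\le8\eta$. Elsewhere, define
$$
\chi(z):=\min\big((z-\ell_{k+1}-2\eta)_+,\Delta/2\big),\qquad\phi^\flat(z):=\phi_+(\min(z,H/h)).
$$
Multiply the equation for $Z_\pm$ by $\chi^2(Z_\pm-\phi^\flat)$, integrate over $-\tau<t<t_{k+1}$, and add. The multiplier vanishes at $t_{k+1}$. The outgoing flux at $-\tau$ has the favourable sign, and the incoming flux has mean $O(N^{-\infty})$ by (\ref{Section}). Up to this flux,
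$$
\sum_\pm\iint a\chi^2|\p_zZ_\pm|^2\lesssim\iint a\chi^2|\p_z\phi^\flat|^2+\sum_\pm\iint a\,\chi'^2\,|Z_\pm-\phi_+|^2 .
$$
The first term on the right has mean $\lessapprox\tau$, by (\ref{Smooth}) and (\ref{Section}).

For $z$ in the support of $\chi'$, one has $\ell_{k+1}+2\eta\le z<\ell_k$. Thus the times $t<t_{k+1}$ at which $z<\beta$ form an interval starting at $-\tau$, and $A_\eta o(t_{k+1},z)=0$. Along this interval, (\ref{Hor}) controls both $A_\eta Z_+-A_\eta\phi_+$ and $A_\eta o$, while (\ref{Ver}) allows us to remove the averages. Since $Z_-=Z_+-2o$, the second term is at most
$$
C(\tau^2\eta^{-2}+\eta^2)\,\cE_y+C\tau\eta^2\int_0^{2L}|\phi_+'|^2dz,
$$
which has mean $\lessapprox\alpha$. As $\chi=\Delta/2$ for $z\ge\ell_k-2\eta$, this proves (\ref{Weighted}).

Let $\Pi$ be the time interval corresponding to $kq+\frac12\le s\le(k+1)q-\frac12$. Denote by $[\,\cdot\,]$ the mean over $\Pi$ with weight $a(t,0)$; the total weight is $\asymp\alpha$. For $t\in\Pi$, (\ref{Hor}) gives
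$$
|A_\eta Z_+(t,\ell_k)-A_\eta\phi_+(\ell_k)|^2+|A_\eta o(t,\ell_k+2\eta)|^2\lesssim\tau\eta^{-3}\cE_y^k,
$$
because $A_\eta o(\cdot,\ell_k+2\eta)$ vanishes at the top of barrier $k$. Removing the averages in $[Z_+]$ and $[o]$ costs $C(\eta\cE_y^k/\alpha)^{1/2}$. Since $e=Z_+-o$, we get
\begin{equation}\label{Top}
\big|[e](\ell_k)-\phi_+(\ell_k)\big|\lessapprox\alpha^{-1/4}(\cE_y^k)^{1/2}+\eta\sup_{[-1,2L]}|\phi_+'| .
\end{equation}

It remains to pass from the level $\ell_k$ to the level $3L$. For $z>\ell_k$, the first identity in (\ref{Mom}) shows that $\int ae_z\,dt=0$, the integral being taken between the tops of the two barriers. The part of this interval outside $\Pi$ has duration $O(\delta)$. On $\Pi$, one has $|a(t,z)/a(t,0)-1|\lessapprox\alpha^2$ for $|z|\le3L$. Hence
$$
\int_{\ell_k}^{3L}\big|\p_z[e]\big|\,dz\lessapprox\alpha^{-1}(\alpha^{5/2}+\delta^{1/2})\,\cE_y^{1/2}.
$$
Finally $|c_k^+-A_1[e](3L)|\lesssim(\alpha\cE_y)^{1/2}$ by (\ref{Hor}). Combining these bounds with (\ref{Top}) and (\ref{Weighted}) proves (\ref{Pocket}).

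\step{Step 5: summation by parts.}
Insert (\ref{Pocket}) in (\ref{PhiSum}), which has $\lessapprox1$ terms. The value between two consecutive barriers enters the sum with the weight $\pm\Delta$. The only exceptions are the two outermost intervals, where the weight is at most $L\lessapprox\Delta$. So each value may be replaced with the corresponding $\phi_+(\ell_k)$ or $\phi_-(\ell_k)$.

For $z\ge\ell_0$, let $\{z\}_\pm$ be the distance from $z$ to the largest level $\ell_k\le z$ such that $\pm k\ge0$. Up to an error $\lessapprox\alpha^{1/4}$, and using (\ref{Smooth}) to truncate at $z=L$, the sum (\ref{PhiSum}) is equal to
$$
\bE\Big(-\ell_0\phi(\ell_0)+\int_{\ell_0}^L\big((z-\{z\}_+)\phi_-'-(z-\{z\}_-)\phi_+'\big)dz\Big).
$$
Integrating $z\phi'$ by parts and using (\ref{SumRule}), we arrive at
$$
K(\Phi-1)=\bE\int_{\ell_0}^LK\big(\{z\}_-\phi_+'-\{z\}_+\phi_-'\big)dz+o(1).
$$
Near a fixed $z>0$, consecutive levels are spaced by $(2+o(1))\sqrt{bz}/K$. The sawtooth functions $K\{z\}_\pm$ are bounded by $C(1+\sqrt z)$. They converge to $\sqrt{bz}$ when tested against bounded subsets of $C^1$ on compact intervals, uniformly in $y$. Since $\ell_0\to0$, (\ref{Smooth}) yields
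\begin{equation}\label{Saw}
K(\Phi-1)=\int_0^L\sqrt{bz}\ \bE\phi'(z)\,dz+o(1).
\end{equation}

\step{Step 6: the limiting profile.}
By (\ref{Smooth}) and (\ref{SumRule}), a subsequence of $\bE\phi$ converges in $C^1_{loc}(\bR)$ to a function $F$. This function and its derivative decay exponentially at $+\infty$, and $\int_0^\infty F=1$.

Let $\Theta(t',z):=\bE(Z_+-Z_-)(t',z)$, where $Z_+$ is taken in the gap following the window, and $Z_-$ in the gap preceding it. Then $\Theta(0)=\bE\psi$, and $\Theta(a_0)=\bE\phi+O(h)$. By (\ref{Heat}) and (\ref{ScEn}), a subsequence of $\Theta$ converges, in $C([0,a_0];\mathcal D'(\bR))$, to a solution of $\p_{t'}\Theta=\p_z^2\Theta$ such that
$$
\p_z\Theta+2a_0^{-1}\mathbf 1_{z<0}\in L^2((0,a_0)\times\bR).
$$
Its final value is $F$. Its initial value is $-\sgn(z)F$, by (\ref{Scatter}) and (\ref{L2bd}). By uniqueness for the heat equation among tempered solutions,
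\begin{equation}\label{WH}
F=e^{a_0\p_z^2}\big(-\sgn(z)F\big),\qquad F'+2a_0^{-1}\mathbf 1_{z<0}\in L^2(\bR).
\end{equation}
By Lemma \ref{L-WH}, the restriction of $F$ to $z>0$ does not depend on the subsequence, and
$$
c_*:=\frac{\sqrt b}2\int_0^\infty\frac{F(z)}{\sqrt z}\,dz>0.
$$
Passing to the limit in (\ref{Saw}) and integrating by parts proves (\ref{Goal}).

\step{Step 7: conclusion.}
By Proposition \ref{P-red} and (\ref{Goal}), $K(D(\nu)-D_{SC}-\kappa)\to-c_*\kappa$ along each sequence such that $K\to\infty$ and $K\le L$. If (\ref{MainLim}) failed, we could choose $K_j\to\infty$, and then $q_j$ so large that $K_j\le L$, contradicting this convergence.

Assume that $\kappa\ne0$. By (\ref{MainLim}), for each large $K$ the function $(D(\nu)-D_{SC})/\kappa$ has a limit point in $[1-2c_*/K,1-c_*/2K]$ as $\nu\to0$. Its limit points form a closed set, which is an interval because $D$ is continuous. This interval contains $1$ and some number smaller than $1$. The last statement of Theorem \ref{T2} now follows from Theorem \ref{T1} (c). \qed

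\section{Conclusions}

For the fields considered here, the leading deviation from the formula of Shaing and Callen is the product $\kappa\Phi$. The first factor is explicit. The second one is produced by the boundary layer, and depends on the position of $\nu$ relative to the continued fraction of $\iota$. Thus a single scalar condition, $\kappa=0$, removes the off-set asymptotically.

Our results leave out the null set of rotational transforms violating (H3). For badly approximable $\iota$ with $\kappa\ne0$, we prove that $D(\nu)$ is bounded, but we do not decide whether it converges.

We have not treated fields without stellarator symmetry, for which (\ref{Taylor}) contains a linear term. Nor have we included a radial electric field, which according to \cite{Albert} restores the convergence.

\appendix
\section{An Auxiliary Lemma on the Wiener--Hopf Equation}

\begin{lem}\label{L-WH}
Let $F\in C^1(\bR)$ satisfy (\ref{WH}), decay exponentially at $+\infty$, and satisfy $\int_0^\infty F=1$. Then $F_+:=F\mathbf 1_{z>0}$ is determined by $a_0$, and $\int_0^\infty F(z)z^{-1/2}dz>0$.
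\end{lem}

\begin{proof}
Let $F_-:=F-F_+$ and $\hat F(k):=\int e^{-ikz}F\,dz$. Equation (\ref{WH}) reads
$$
(1+e^{-a_0k^2})\hat F_+=-(1-e^{-a_0k^2})\hat F_-,
$$
that is,
$$
\hat F_+=p\,\widehat{F_-''},\qquad p(k):=\frac{\tanh(a_0k^2/2)}{k^2}.
$$
The second condition in (\ref{WH}) shows that $F_-''\in H^{-2}(\bR)$, and this distribution is supported in $z\le0$.

The function $(1+k^2)p$ is bounded above and below by positive constants. Let $(1+ik)p_+$ be the outer function in the lower half-plane with boundary modulus $((1+k^2)p)^{1/2}$, and let $p_-:=\overline{p_+}$ on $\bR$. Then $p=p_+p_-$. The function $(1+ik)p_+$ and its inverse are bounded and holomorphic in the lower half-plane, and $(1-ik)p_-$ extends in the same way to the upper half-plane.

Consider the identity
$$
\hat F_+/p_+=p_-\widehat{F_-''}.
$$
By the Paley--Wiener theorem, its left side is the Fourier transform of an element of $H^{-1}(\bR)$ supported in $z\ge0$. Its right side is the Fourier transform of a distribution supported in $z\le0$. This common distribution is therefore a multiple of the Dirac mass. Hence $\hat F_+=Cp_+$, and $C\ne0$ is fixed by $\hat F_+(0)=1$.

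In particular, the Laplace transform $\hat F_+(-iw)$ does not vanish for $w>0$. It is real, continuous, and equal to $1$ at $w=0$, so that it is positive. Thus
$$
\int_0^\infty\frac{F(z)}{\sqrt z}\,dz=\frac1{\sqrt\pi}\int_0^\infty\frac{\hat F_+(-iw)}{\sqrt w}\,dw>0 .
$$
\end{proof}

\end{document}
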